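\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Theta singularities and Prym varieties]{The Andreotti--Mayer condition does not characterize Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

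\begin{abstract}
For every $g\ge 7$ we construct principally polarized abelian varieties of dimension $g$ with $\dim\Sing\Theta=g-6$, endomorphism ring $\ZZ$, and no vanishing theta-null, that are neither Prym varieties nor limits of Prym varieties. The analogue for Prym varieties of Beauville's conjectural solution to the Schottky problem is therefore false, even among simple abelian varieties. The examples come from triple covers of elliptic curves.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the problem of recognizing Prym varieties from the singularities of their theta divisors. We show that the dimension of the singular locus does not suffice, even after the two known sources of exceptions, extra endomorphisms and vanishing theta-nulls, have been excluded.

Let $\mathcal{A}_g$ be the moduli space of complex principally polarized abelian varieties $(A,\Theta)$ of dimension $g$. Let $N_k\subset\mathcal{A}_g$ be the locus where $\dim\Sing\Theta\ge k$, and let $\theta_{\rm null}$ be the divisor where an even theta constant vanishes. Andreotti and Mayer \cite{AM} proved that the closure of the Jacobian locus is a component of $N_{g-4}$. Beauville \cite{Beauville} showed that for $g=4,5$ the remaining components lie in $\theta_{\rm null}$. This is conjectured to hold for all $g$, which would solve the Schottky problem; see \cite[\S5]{Grushevsky}.

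For Prym varieties of \'etale double covers, the first half of this picture is a theorem of Debarre \cite{Debarre90}: for $g\ge7$, the closure $\overline{\mathcal{P}}_g\subset\mathcal{A}_g$ of the Prym locus is a component of $N_{g-6}$. For the second half one must set aside non-simple abelian varieties, since an abelian subvariety of small degree already forces $\Theta$ to be very singular \cite{Debarre88}. Following Ciliberto and van der Geer \cite{CvdG}, one does so by requiring $\End(A)=\ZZ$. The Andreotti--Mayer form of the Prym--Schottky problem is then the following question. \emph{Does every point of $N_{g-6}\smallsetminus\theta_{\rm null}$ with endomorphism ring $\ZZ$ belong to $\overline{\mathcal{P}}_g$?} Our main result gives a negative answer in every dimension covered by Debarre's theorem.

\begin{theoremalpha}\label{thmA}
For every $g\ge7$ there is a principally polarized abelian variety $(A,\Theta)$ of dimension $g$ such that:
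\begin{enumerate}
\item $\End(A)=\ZZ$;
\item $\dim\Sing\Theta=g-6$;
\item $(A,\Theta)\notin\theta_{\rm null}$;
\item $(A,\Theta)\notin\overline{\mathcal{P}}_g$.
\end{enumerate}
\end{theoremalpha}

The examples move in a family, and counting its moduli gives the following.

\begin{corollaryalpha}\label{corB}
For every $g\ge7$ the locus $N_{g-6}$ has an irreducible component of dimension at least $2g$ that is different from $\overline{\mathcal{P}}_g$, is contained neither in $\theta_{\rm null}$ nor in $N_{g-5}$, and whose very general point has endomorphism ring $\ZZ$.
\end{corollaryalpha}

To construct $A$, we start from a triple cover $\pi\colon C\to E$ of an elliptic curve. The kernel of the norm map has a polarization of type $(1,\dots,1,3)$, and $A$ is its quotient by a subgroup of order three. A point of $A$ is represented by a line bundle $L$ on $C$, and the equation of $\Theta$ at that point depends only on the rank three bundle $\pi_*L$. We find the singularities of this equation on the deformation space of $\pi_*L$ by a Riemann singularity computation (\S\ref{secTheta}). We then carry the answer over to $A$ by testing it against one-parameter families in which a single branch point moves (\S\ref{secBranch}). The outcome is that each positive-dimensional component of $\Sing\Theta$ is invariant under a translation of order three. This is incompatible with the class $16\,[\Theta]^6/6!$ carried by the singular locus of a Prym theta divisor.

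The corresponding construction for double covers of an elliptic curve appears in the work of Welters \cite{Welters87}, and the abelian varieties with $\dim\Sing\Theta\ge g-4$ that come from bielliptic curves are studied in \cite{Debarre88}. The kernels of the norm maps of triple covers were studied by Kanev \cite{Kanev} for other purposes. The first-order formula for theta functions that we use is due to Kempf \cite{Kempf} for line bundles and to Laszlo \cite{Laszlo} in higher rank. The transversality statement of \S\ref{secBranch} is analogous to results of H.~Larson \cite{Larson} on direct images under general covers of $\PP^1$, and of Teixidor i Bigas \cite{Teixidor} on theta characteristics. The class of the singular locus of a Prym theta divisor was computed by De Concini and Pragacz \cite{DCP}.

Theorem \ref{thmA} should be compared with two positive results. Meng--Popa \cite{MP} and Huang--Jiang \cite{HJ}, building on work of Chen \cite{Chen}, recently proved that $\dim\Sing\Theta=g-3$ characterizes hyperelliptic Jacobians. Prym varieties themselves admit a characterization of a different kind, by symmetric pairs of quadrisecant planes of the Kummer variety \cite{GK}.

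We do not know whether the component in Corollary \ref{corB} has dimension exactly $2g$. Our examples do not bear on Beauville's conjecture for $N_{g-4}$.

\section{Conventions}

\begin{convention}
We work over $\mathbb{C}$. We fix an integer $g\ge7$ and an elliptic curve $E$ with $j(E)\neq0$. We trivialize $K_E$ by a holomorphic form $dx$, and we write $\hat E=\Pic^0(E)$, with origin $o$.
\end{convention}

\begin{convention}
We do not distinguish between an abelian variety and a torsor under it when the origin plays no role. A \textbf{vanishing theta-null} of a symmetric theta divisor is a fixed point of the symmetry at which the divisor has even, positive multiplicity. Such a point exists exactly when $(A,\Theta)\in\theta_{\rm null}$.
\end{convention}

\begin{convention}
The projective space $\PP(U)$ parametrizes lines in $U$. For a vector bundle $V$, we write $\End V$ for the sheaf of endomorphisms and $\End_0V$ for its trace-free part.
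\end{convention}

\section{Triple Covers of an Elliptic Curve}\label{secCovers}

\subsection{Preliminaries}
By a \textbf{cover} we mean a map $\pi\colon C\to E$ of degree three from a smooth connected curve, simply branched over $2g$ points. The genus of $C$ is $g+1$, and the form $\omega=\pi^*dx$ has a simple zero at each ramification point.

Covers have no non-trivial automorphisms over $E$. They are parametrized by a smooth variety that carries a universal family and has the branch points as local coordinates. We let $\mathcal{H}$ be the connected component containing the following cover. Take three copies of $E$ and choose $g$ disjoint slits inside a small disc. Cross-glue sheets $1$ and $2$ along $g-1$ of the slits, and sheets $1$ and $3$ along the last one.

A cover does not factor through a non-trivial \'etale cover of $E$. Hence $\pi^*\colon\hat E\to JC$ is injective, and $B=\ker(\Nm\colon JC\to\hat E)$ is an abelian variety of dimension $g$ complementary to $\pi^*\hat E$. The induced polarization on $B$ has type $(1,\dots,1,3)$ and kernel $\pi^*\hat E[3]$; see \cite[\S11.4, \S12.1]{BL}. We work with the translate
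\[
P=\{L\in\Pic^g(C):\det\pi_*L\cong\OO_E\}
\]
of $B$. Relative duality gives $\pi_*(K_C\otimes L^{-1})\cong(\pi_*L)^\vee$, so $P$ is preserved by the involution $\iota(L)=K_C\otimes L^{-1}$.

\subsection{The principal quotient}
Let $\Theta_C\subset\Pic^g(C)$ be the canonical theta divisor, and consider the map
\[
P\times\hat E\to\Pic^g(C),\qquad (L,N)\mapsto L\otimes\pi^*N.
\]
Since $B$ and $\pi^*\hat E$ are complementary, $\OO(\Theta_C)$ pulls back to an exterior product $\mathcal{L}\boxtimes\mathcal{M}$. Here $\mathcal{M}$ is the inverse determinant of cohomology of the family $N\mapsto\pi_*L\otimes N$. It depends only on the rank and determinant of $\pi_*L$, so $\mathcal{M}\cong\OO(3o)$.

Put $U=H^0(\hat E,\OO(3o))^\vee$. The pull-back of an equation of $\Theta_C$ is a non-zero linear map $U\to H^0(P,\mathcal{L})$. It intertwines irreducible representations of the theta group, so it is an isomorphism. We use it to identify $|\mathcal{L}|$ with the plane $\PP(U)$.

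Let $\Gamma\subset\PP(U)$ be the natural image of $\hat E$, a smooth cubic. The point $N\in\Gamma$ corresponds to the divisor $\{L:h^0(L\otimes\pi^*N)>0\}$. The translations by $\pi^*\hat E[3]$ and the involution $\iota$ act on $\PP(U)$. They induce on $\Gamma$ the translations by $\hat E[3]$ and the inversion. In particular, these actions on $\PP(U)$ do not depend on the cover.

Fix a non-zero element $\eta\in\hat E[3]$.

\begin{lemma}\label{lems}
There is a point $s\in\PP(U)$ fixed by both $\eta$ and $\iota$. It lies neither on $\Gamma$ nor on an inflectional tangent of $\Gamma$.
\end{lemma}

\begin{proof}
A lift of $\eta$ to the theta group has three distinct eigenvalues on $U$, so $\eta$ has three fixed points in $\PP(U)$. The involution permutes them and hence fixes one of them, $s$. Since $\eta$ acts freely on $\Gamma$, we have $s\notin\Gamma$.

If $s$ lay on one inflectional tangent, it would lie on three, by applying $\eta$. Projection from $s$ would then be a triple cover $\Gamma\to\PP^1$ that is totally ramified at three points and unramified elsewhere. Such a cover is cyclic, which forces $j(E)=0$.
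\end{proof}

\begin{definition}\label{defA}
Fix $s$ as in Lemma \ref{lems}. Given a cover, let $\Xi\in|\mathcal{L}|$ be the divisor corresponding to $s$, and set
\[
A=P/\langle\pi^*\eta\rangle,\qquad \Theta=\Xi/\langle\pi^*\eta\rangle.
\]
\end{definition}

The map $P\to A$ is \'etale of degree $3=\chi(\mathcal{L})$, so $\Theta$ defines a principal polarization. It is symmetric with respect to the involution induced by $\iota$.

\subsection{Endomorphisms}

\begin{proposition}\label{propEnd}
For a very general cover in $\mathcal{H}$, we have $\End(A)=\ZZ$.
\end{proposition}

\begin{proof}
It suffices to treat the isogenous variety $B$. An endomorphism of a very general $B$ commutes with a subgroup of finite index in the monodromy group. We compute the monodromy at the cover that was used to define $\mathcal{H}$.

Let $\gamma$ be an embedded arc that joins two branch points of the same type $(1j)$, meets no other branch point, and does not cross a slit. Its lifts to sheets $1$ and $j$ form a simple closed curve $\delta_\gamma$, whose class lies in $\ker\pi_*=H_1(B,\mathbb{Q})$. The half twist along $\gamma$ acts on homology as the transvection in $\delta_\gamma$.

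Join the $2g-2$ points of type $(12)$ by a chain of arcs $\gamma_1,\dots,\gamma_{2g-3}$ inside the disc, the odd-numbered arcs being the slits. Let $a,b$ be a basis of $H_1(E,\ZZ)$. Choose arcs $\alpha,\beta$ that have the same ends as $\gamma_1$, are otherwise disjoint from the chain, and together with $\gamma_1$ form loops of classes $a,b$. Choose arcs $\alpha',\beta'$ in the same way for the slit of type $(13)$. We may arrange that $\alpha$ crosses $\beta'$ once and that $\beta$ crosses $\alpha'$ once.

The classes $\delta_{\gamma_1},\dots,\delta_{\gamma_{2g-4}}$ have a non-degenerate intersection matrix. Modulo classes supported over the disc, the four classes $\delta_\alpha,\delta_\beta,\delta_{\alpha'},\delta_{\beta'}$ are, up to sign, $a_1-a_j$ and $b_1-b_j$ for $j=2,3$, where the subscript indicates the sheet. These $2g$ classes therefore form a basis of $H_1(B,\mathbb{Q})$. Their intersection graph is connected, since $\delta_\alpha$ and $\delta_\beta$ each meet $\delta_{\gamma_2}$ once, and $\delta_\alpha\cdot\delta_{\beta'}$ and $\delta_\beta\cdot\delta_{\alpha'}$ are $\pm1$.

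A linear map commuting with a non-trivial power of the transvection in $\delta$ commutes with $z\mapsto(z\cdot\delta)\delta$. If this holds for each of our basis vectors, then they are all eigenvectors, and two of them with non-zero intersection number have the same eigenvalue. The map is therefore a scalar.
\end{proof}

\section{Theta Functions of Rank Three Bundles}\label{secTheta}

\subsection{Preliminaries}
Let $V$ be a bundle of rank three on $E$ with trivial determinant. Let $(S,0)$ be its miniversal deformation space with fixed determinant. This is a smooth germ with tangent space $H^1(\End_0V)$ and cotangent space $H^0(\End_0V)$.

On $S\times\hat E$, the inverse determinant of cohomology of the bundles $V_t\otimes N$ is the pull-back of $\OO(3o)$. Its canonical section gives functions $\vartheta_u$ on $S$, which depend linearly on $u\in U$ and are well defined up to a common unit. When a scalar factor is irrelevant, we use the same notation for $u\in\PP(U)$. If $V=\pi_*L$, then $H^i(V\otimes N)=H^i(L\otimes\pi^*N)$, so $\Xi$ is defined near $L$ by the pull-back of $\vartheta_s$. The same holds in families of covers.

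For $N\in\Gamma$, the function $\vartheta_N$ is the determinant of a square matrix of size $h^0(V\otimes N)$. The entries vanish at $0$, and their linear parts are given by the cup product (cf.\ \cite{Kempf,Laszlo}). This has two consequences.
\begin{enumerate}
\item[(a)] If $h^0(V\otimes N)\ge2$, then $\vartheta_N$ vanishes to order at least two at $0$.
\item[(b)] Suppose $h^0(V\otimes N)=1$, and choose non-zero maps $\sigma_N\colon N^{-1}\to V$ and $\tau_N\colon V\to N^{-1}$. Then $d\vartheta_N$ is a non-zero multiple of the trace-free part of $\sigma_N\tau_N$. In particular $d\vartheta_N\ne0$.
\end{enumerate}
Here and below, differentials are taken at $0$.

\subsection{Singularities of $\vartheta_s$}
Indecomposable bundles on $E$ are semistable, and they are stable when their rank and degree are coprime \cite{Atiyah}. Write $V=V_+\oplus V_0\oplus V_-$, grouping the indecomposable summands by the sign of their degree, and put $e(V)=\deg V_+$. Thus $e(V)$ is the minimum of $h^0(V\otimes N)$ over $N\in\hat E$, and $e(V)=0$ exactly when $V$ is semistable.

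\begin{proposition}\label{propRST}
Let $s$ be as in Lemma \ref{lems}.
\begin{enumerate}
\item If $e(V)\ge2$, then $\vartheta_s$ vanishes to order at least two at $0$.
\item If $e(V)=1$, then $\vartheta_s(0)=0$, and $d\vartheta_s$ is an endomorphism of generic rank one.
\item If $e(V)=0$ and $\vartheta_s(0)=0$, then $d\vartheta_s\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from (a), since $\Gamma$ spans $\PP(U)$.

For (2), the bundles $V_\pm$ are stable of degree $\pm1$, and at least one of them is a line bundle. All the functions $\vartheta_u$ vanish at $0$. For general $N$, the map $\sigma_N\tau_N$ lies in $\Hom(V_-,V_+)$. We therefore have a linear map
\[
U\to\Hom(V_-,V_+),\qquad u\mapsto d\vartheta_u,
\]
whose non-zero values have generic rank one. Let $\Lambda\subset\PP(U)$ be its projectivized kernel. We must show that $s\notin\Lambda$.

Suppose first that $V_0=N_0^{-1}$ is a line bundle. By (a) and (b), we have $\Lambda\cap\Gamma=\{N_0\}$. The unique zero of $\sigma_N\colon N^{-1}\to V_+$ moves with $N$, so the linear map has rank at least two. Hence $\Lambda=\{N_0\}$, and $s\notin\Lambda$ because $s\notin\Gamma$.

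Suppose next that $V_0=0$. Then $\Lambda\cap\Gamma=\emptyset$ by (b), so $\Lambda$ is empty or is a point off $\Gamma$. We can recover $N$ from $\sigma_N\tau_N$. Indeed, if $V_-$ has rank two, then $\tau_N$ is surjective by stability, so the image of $\sigma_N\tau_N$ is isomorphic to $N^{-1}$. If $V_+$ has rank two, then $\sigma_N$ is the inclusion of a subbundle, so $N^{-1}$ is the saturation of the image. Since projection from a point is not injective on $\Gamma$, it follows that $\Lambda$ is empty.

For (3), let $N_1^{-1},N_2^{-1},N_3^{-1}$ be the Jordan--H\"older factors of $V$. The points $u$ with $\vartheta_u(0)=0$ form the line $\ell$ that cuts out $N_1+N_2+N_3$ on $\Gamma$. Since $s\in\ell$, Lemma \ref{lems} shows that the $N_i$ are not all equal. Number them so that $N_3$ differs from $N_1$ and $N_2$.

The line $\ell$ is spanned by $N_1$ and $N_3$. As $s\notin\Gamma$, we can write $\vartheta_s=c_1\vartheta_{N_1}+c_3\vartheta_{N_3}$ with $c_1c_3\neq0$. The bundle $N_3^{-1}$ is a direct summand of $V$, and $d\vartheta_{N_3}$ is a non-zero multiple of the trace-free part of the projector onto it. If $h^0(V\otimes N_1)\ge2$, then $d\vartheta_{N_1}=0$ and we are done. Otherwise, $\sigma_{N_1}\tau_{N_1}$ and the projector are endomorphisms of rank one with different images. A non-trivial combination of them is non-zero and has rank at most two, so its trace-free part is non-zero.
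\end{proof}

\section{Moving the Branch Points}\label{secBranch}

A smooth point of $\{\vartheta_s=0\}$ could still give a singular point of $\Xi$, if the map $L\mapsto\pi_*L$ failed to be transverse there. In this section we bound this failure.

\subsection{Preliminaries}
Let $L\in\Pic^g(C)$ and $V=\pi_*L$. The fiber product $C\times_EC$ is a reduced curve $\Delta\cup Y$, where $\Delta$ is the diagonal and $Y$ is the Galois closure of the cover. The curve $Y$ is smooth and connected, and both projections $p_1,p_2\colon Y\to C$ have degree two. The two components meet transversally along the set $R$ of the $2g$ points $(r,r)$, where $r$ is a ramification point.

Since $\End V=\pi_*L\otimes\pi_*(K_C\otimes L^{-1})$, an endomorphism $\xi$ of $V$ corresponds to a section
\[
k\in H^0\bigl(C\times_EC,\ L\boxtimes(K_C\otimes L^{-1})\bigr),
\]
which we call its \textbf{integral kernel}. Over a point of $E$ that is not a branch point, the values of $k$ are the matrix entries of $\xi$ with respect to the three sheets. The restriction $k|_\Delta$ is a holomorphic form on $C$, and for the identity endomorphism it is $\omega$. We will use repeatedly that
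\begin{equation}\label{eqdeg}
\deg\bigl(L\boxtimes(K_C\otimes L^{-1})\bigr)\big|_Y=4g=2\deg R.
\end{equation}

If $L$ is a theta characteristic, then $V\cong V^\vee$ is an orthogonal bundle. The integral kernel $k^t$ of the transpose of $\xi$ is obtained from $k$ by exchanging the two factors.

\subsection{First-order deformations}
A first-order deformation of the pair $(\pi,L)$, with $E$ fixed, induces a deformation of $V$ and hence a class in $H^1(\End V)$. We say that $\xi$ \textbf{annihilates} the deformation if it pairs to zero with this class under Serre duality.

\begin{lemma}\label{lemKS}
Let $\xi\in H^0(\End V)$ have integral kernel $k$.
\begin{enumerate}
\item The endomorphism $\xi$ annihilates all deformations of $L$ on the fixed cover if and only if $k|_\Delta=0$. This cannot happen if $\xi$ has generic rank one.
\item For a given cover, there are only finitely many $L\in P$ for which some non-zero $\xi$ annihilates all deformations of $(\pi,L)$.
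\item Suppose that $L$ is a theta characteristic, and that $\xi$ annihilates all deformations of $(\pi,L)$ in which $L$ remains a theta characteristic. Then $\xi$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
The deformation of $L$ given by $z\in H^1(\OO_C)$ deforms $V$ by the image of $z$ under the multiplication map $\pi_*\OO_C\to\End V$. Its pairing with $\xi$ is the pairing of $z$ with $k|_\Delta$. If $\xi$ has generic rank one, then $k=\sigma\boxtimes\tau$ for non-zero rational sections $\sigma$ of $L$ and $\tau$ of $K_C\otimes L^{-1}$. Since $C$ is irreducible, $k|_\Delta=\sigma\tau$ is non-zero. This proves (1).

For the other two parts, we compute the effect of moving one branch point. Choose the coordinate $x$ to vanish at this point, and choose a coordinate $u$ at the ramification point $r$ with $x=u^2$. Let $\varepsilon$ be a local generator of $L$ at $r$. The ramified disc contributes to $V$ a summand with basis $(\varepsilon,u\varepsilon)$. The traces of $du$ and $u\,du$ are $0$ and $dx$, so the dual basis is $(u\,du/\varepsilon,\ du/\varepsilon)$.

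Near $(r,r)$ the fiber product is given by $u^2=v^2$, with $\Delta=\{v=u\}$ and $Y=\{v=-u\}$. In terms of the generator $\varepsilon\boxtimes(dv/\varepsilon)$, write
\[
k=k_{00}(x)+k_{10}(x)\,u+k_{01}(x)\,v+k_{11}(x)\,uv.
\]
The diagonal entries of $\xi$ at the basis vectors $\varepsilon$ and $u\varepsilon$ are then $k_{01}$ and $k_{10}$, respectively.

Now replace the ramified disc by the disc $x=u_t^2+t$, glued to the rest of $C$ along an annulus by
\[
u_t=(u^2-t)^{1/2}=u\Bigl(1-\frac{t}{2x}+O(t^2)\Bigr).
\]
For a constant $\lambda$, extend $L$ over the new disc by taking $\varepsilon_t=(1+\lambda t/x)\varepsilon$ as a generator. Comparing the bases $(\varepsilon_t,u_t\varepsilon_t)$ and $(\varepsilon,u\varepsilon)$, we see that the deformation of $V$ is represented by the cocycle $x^{-1}\operatorname{diag}(\lambda,\lambda-\tfrac12)$, extended by zero on the third sheet. Up to a universal non-zero constant, its pairing with $\xi$ is the residue
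\begin{equation}\label{eqres}
\lambda\,k_{01}(0)+\bigl(\lambda-\tfrac12\bigr)k_{10}(0).
\end{equation}

To prove (2), suppose that $\xi\ne0$ annihilates all deformations. By (1) we have $k|_\Delta=0$, so $k_{00}(0)=0$ and $k|_Y\neq0$. The vanishing of \eqref{eqres} for all $\lambda$ gives $k_{01}(0)=k_{10}(0)=0$. Thus $k|_Y$ vanishes to order at least two at each point of $R$, and \eqref{eqdeg} shows that
\[
p_1^*L\otimes p_2^*L^{-1}\cong\OO_Y(2R)\otimes p_2^*K_C^{-1}.
\]
The right side does not depend on $L$. Two solutions in $P$ therefore differ by an element $z\in B$ with $p_1^*z=p_2^*z$. Taking norms along $p_1$ gives $2z=\pi^*\Nm(z)-z=-z$. Hence $3z=0$, and there are only finitely many solutions.

To prove (3), take $\varepsilon=\sqrt{du}$. The theta characteristic extends over the new disc with generator
\[
\sqrt{du_t}=\Bigl(1+\frac{t}{4x}+O(t^2)\Bigr)\sqrt{du},
\]
which corresponds to $\lambda=1/4$. The vanishing of \eqref{eqres} now says that $k_{10}(0)=k_{01}(0)$. Consequently
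\[
(k-k^t)|_Y=2u\bigl(k_{10}(u^2)-k_{01}(u^2)\bigr)
\]
vanishes to order at least three at each point of $R$. By \eqref{eqdeg} it is identically zero. Since $k-k^t$ also vanishes on $\Delta$, we get $k=k^t$.
\end{proof}

\section{The Singular Locus}

\subsection{The components of positive dimension}
Define
\[
W^+=\{L\in P: h^0(L\otimes\pi^*M^{-1})>0\text{ for some }M\in\Pic^2(E)\},
\]
and put $W^-=\iota(W^+)$. For an unstable bundle $V$ of rank three, one of $V_\pm$ is a line bundle. Hence $e(V)\ge2$ if and only if $V$ or $V^\vee$ has an invertible subsheaf of degree two. By adjunction,
\begin{equation}\label{eqW}
W^+\cup W^-=\{L\in P:e(\pi_*L)\ge2\}.
\end{equation}

\begin{lemma}\label{lemW}
For every cover, the sets $W^\pm$ are irreducible subvarieties of dimension $g-6$, invariant under translation by $\pi^*\hat E[3]$.
\end{lemma}

\begin{proof}
Let $Q=\Pic^g(C)/\pi^*\hat E$. The map $P\to Q$ is the quotient by $\pi^*\hat E[3]$. Fix $M\in\Pic^2(E)$, and let $\phi\colon C^{(g-6)}\to Q$ send a divisor $D$ to the class of $\pi^*M(D)$. Then $W^+$ is the inverse image in $P$ of the image of $\phi$, which proves the invariance.

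The image of $\phi$ is a translate of the sum of $g-6$ copies of a curve that generates the $g$-dimensional abelian variety $Q$. It therefore has dimension $g-6$. Since $g-6\ge1$, the map $\phi$ is surjective on fundamental groups. The smooth variety $C^{(g-6)}\times_QP$ is thus connected, and its image $W^+$ is irreducible. Applying $\iota$ gives the statements for $W^-$.
\end{proof}

\begin{proposition}\label{propSing}
For every cover, $\Xi$ is singular along $W^+\cup W^-$ and smooth at each point $L$ with $e(\pi_*L)=1$. For a general cover in $\mathcal{H}$, the singular locus of $\Xi$ is the union of $W^+$, $W^-$, and a finite set.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eqW} and Proposition \ref{propRST}(1).

Let $L\in\Xi$ and $\xi=d\vartheta_s$. Since $\xi$ is trace-free, it annihilates the deformations obtained by twisting $L$ by elements of $\pi^*\hat E$. Any first-order deformation can be corrected by such a twist so that $\det\pi_*L$ stays trivial. We may therefore ignore the condition on the determinant when applying Lemma \ref{lemKS}. In particular,
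\begin{equation}\label{eqsing}
L\in\Sing\Xi\quad\Longleftrightarrow\quad k|_\Delta=0.
\end{equation}
If $e(\pi_*L)=1$, then $\xi$ has generic rank one by Proposition \ref{propRST}(2), so $L$ is a smooth point of $\Xi$ by Lemma \ref{lemKS}(1).

It remains to treat the points where $\pi_*L$ is semistable. Let $\mathcal{X}\to\mathcal{H}$ be the family of the divisors $\Xi$, inside the smooth family of the varieties $P$. At a point of $\mathcal{X}$ where $\pi_*L$ is semistable, we have $\xi\ne0$ by Proposition \ref{propRST}(3). If $\mathcal{X}$ is singular at this point, then $\xi$ annihilates all deformations of $(\pi,L)$. By Lemma \ref{lemKS}(2), each fiber contains only finitely many such points. By generic smoothness, a general fiber of $\mathcal{X}\to\mathcal{H}$ is smooth wherever $\mathcal{X}$ is smooth.
\end{proof}

\subsection{Theta-nulls}

\begin{proposition}\label{propNull}
For a general cover in $\mathcal{H}$, the divisor $\Theta$ has no vanishing theta-null.
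\end{proposition}

\begin{proof}
A fixed point of $\iota$ on $A$ has three preimages in $P$, so one of them is fixed by $\iota$ and is a theta characteristic. Suppose that the proposition fails. Then over some ball in $\mathcal{H}$ there is a holomorphic family of theta characteristics $L\in P$ at which $\Xi$ has even, positive multiplicity. After shrinking the ball, we may assume that $e(V)$ is constant, where $V=\pi_*L$. By Proposition \ref{propSing}, $e(V)\ne1$.

\smallskip
\noindent\textbf{Case 1} ($e(V)\ge2$): Since $V$ is self-dual, it has a line subbundle $M$ of some degree $m\ge2$. After passing to a smaller ball, we may assume that $M$ varies holomorphically. The deformations of $V$ along the ball then map to zero in $H^1(M^{-1}\otimes V/M)$. They are therefore annihilated by every element of
\[
\Hom(V/M,M)\subset H^0(\End V).
\]
By Riemann--Roch this space has dimension at least $3m$. By Lemma \ref{lemKS}(3), all of its elements are symmetric. But a symmetric section of $V\otimes V$ that lies in $M\otimes V$ must lie in $M\otimes M$, and $h^0(M^{\otimes2})=2m<3m$. This is a contradiction.

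\smallskip
\noindent\textbf{Case 2} ($e(V)=0$): The Jordan--H\"older factors of $V$ have trivial product and are permuted by duality. By Lemma \ref{lems} they are not all equal. So either they are the three line bundles of order two, or they are $N,N^{-1},\OO_E$ with $N\not\cong\OO_E$.

Suppose that they are the line bundles $N_1,N_2,N_3$ of order two. Each $L\otimes\pi^*N_i$ is then a theta characteristic with $h^0=1$. Hence the member of $|\mathcal{L}|$ corresponding to $N_i$ has an odd local equation at $L$. The point $s$ lies on the line through $N_1,N_2,N_3$. This line contains three fixed points of $\iota$, so a lift of $\iota$ to $\mathcal{L}$ acts by a scalar on the corresponding two-dimensional space of sections. It follows that $\Xi$ also has an odd local equation at $L$, contrary to our assumption.

In the remaining case, $V$ is the orthogonal direct sum of $\OO_E$ and an orthogonal bundle of rank two with trivial determinant. The latter is the sum of its two isotropic line subbundles, $N$ and $N^{-1}$. The point $s$ lies on the line through $o$ and $N$, so $\xi=d\vartheta_s$ is a linear combination of $d\vartheta_o$ and $d\vartheta_N$. It is non-zero by Proposition \ref{propRST}(3). Since $L$ stays on $\Xi$ over the whole ball, Lemma \ref{lemKS}(3) shows that $\xi$ is symmetric.

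If $N\cong N^{-1}$, then $d\vartheta_N=0$. Otherwise $d\vartheta_N$ is a non-zero multiple of the trace-free part of the projector onto an isotropic line, and so it is not symmetric. As $d\vartheta_o$ is symmetric, in both cases $\xi$ is a non-zero multiple of $d\vartheta_o$. Therefore $k|_\Delta$ is a non-zero multiple of $\sigma^2-c\,\omega$, where $\sigma$ spans $H^0(L)$ and $c$ is a constant. This form is non-zero, because $\sigma^2\ne0$ has zeros of even order and $\omega$ has simple zeros. By \eqref{eqsing}, $L$ is a smooth point of $\Xi$, which is again a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thmA}}

We need one fact about Prym varieties. Let $(A',\Theta')$ be the Prym variety of a general \'etale double cover of a curve of genus $g+1$. In Mumford's model, $A'$ parametrizes line bundles on the covering curve that have canonical norm and even $h^0$. The locus where $h^0\ge4$ is contained in $\Sing\Theta'$ \cite{Mumford}, has pure dimension $g-6$ \cite{Welters85}, and by \cite{DCP} has cohomology class
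\begin{equation}\label{eqclass}
\frac{[\Theta']^6}{45}=16\,\frac{[\Theta']^6}{6!}.
\end{equation}

\begin{lemma}\label{lemPrym}
If $(A,\Theta)\in\overline{\mathcal{P}}_g$, then $\Sing\Theta$ supports an effective cycle of dimension $g-6$, with integer coefficients, whose class is $16\,[\Theta]^6/6!$.
\end{lemma}

\begin{proof}
Choose a family over a smooth pointed curve whose special fiber is $(A,\Theta)$ and whose other fibers are Prym varieties as above. After a finite base change and shrinking, there is a relative theta divisor, and the cycles of class \eqref{eqclass} form a family over the punctured curve. Their specialization is an effective cycle of the same class. It is supported on $\Sing\Theta$, because the union of the singular loci of the theta divisors of the fibers is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $(A,\Theta)$ be attached by Definition \ref{defA} to a very general cover in $\mathcal{H}$. Property (1) is Proposition \ref{propEnd}. Property (2) follows from Lemma \ref{lemW} and Proposition \ref{propSing}, since $\Xi\to\Theta$ is \'etale. Property (3) is Proposition \ref{propNull}.

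For (4), consider the isogeny of degree three
\[
\rho\colon A\to Q=P/\pi^*\hat E[3].
\]
By Lemma \ref{lemW} and Proposition \ref{propSing}, each component of $\Sing\Theta$ of dimension $g-6$ is the full inverse image of a subvariety of $Q$. Since $\rho$ is \'etale, the class of every $(g-6)$-dimensional cycle supported on $\Sing\Theta$ lies in $\rho^*H^{12}(Q,\ZZ)$.

The group $\operatorname{Sp}_{2g}(\ZZ)$ acts transitively on the sublattices of index three in $\ZZ^{2g}$. We may therefore choose a basis $x_1,y_1,\dots,x_g,y_g$ of $H^1(A,\ZZ)$ such that $[\Theta]=\sum x_i\wedge y_i$ and $\rho^*H^1(Q,\ZZ)$ has basis $3x_1,y_1,x_2,y_2,\dots,x_g,y_g$. In every element of $\rho^*H^{12}(Q,\ZZ)$, the coefficient of
\[
x_1\wedge y_1\wedge\dots\wedge x_6\wedge y_6
\]
is divisible by $3$. In $16\,[\Theta]^6/6!$ this coefficient is $16$. By Lemma \ref{lemPrym}, $(A,\Theta)\notin\overline{\mathcal{P}}_g$.
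\end{proof}

\section{The Number of Moduli}

We now let $E$ vary as well. The data $(E,\pi,\eta,s)$, taken up to isomorphism and translation of $E$, depend on $2g$ parameters: the $2g$ branch points and the modulus of $E$, less one for translations.

\begin{proposition}\label{propdim}
The map sending $(E,\pi,\eta,s)$ to $(A,\Theta)\in\mathcal{A}_g$ has finite fibers.
\end{proposition}

\begin{proof}
The curve $C$ has genus $g+1\ge8$. By the Castelnuovo--Severi inequality, a triple cover of an elliptic curve that is hyperelliptic, trigonal, or bielliptic has genus at most $7$. So $C$ is none of these, and it is not a plane quintic.

Suppose that a one-parameter family of data is contracted. The curve $C$ must vary in this family, since a fixed Jacobian contains only countably many elliptic curves. Choose a member at which the Kodaira--Spencer class $z\in H^1(T_C)$ is non-zero. Along the family, $B$ is constant up to isogeny. Hence the symmetric bilinear form that $z$ defines on $H^0(K_C)$ has in its kernel the hyperplane $H^0(K_C)^-$ of forms with trace zero.

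By Noether's theorem this bilinear form is non-zero, so it has rank one. It is thus the square of a linear functional, and this functional is a common zero of all quadrics containing the canonical curve. By the Enriques--Babbage theorem \cite[Chapter III]{ACGH}, it is evaluation at a point $p\in C$. In other words, $H^0(K_C)^-=H^0(K_C(-p))$.

A holomorphic form that vanishes on a general fiber $\pi^{-1}(y)$ has trace zero, and so it also vanishes at $p$. By Riemann--Roch, $h^0(p+\pi^*y)\ge2$. These divisor classes are distinct for distinct $y$, so $\dim W^1_4(C)\ge1$. By the theorems of Martens and Mumford \cite[Chapter IV, \S5]{ACGH}, $C$ is then hyperelliptic, trigonal, bielliptic, or a plane quintic. All of these have been excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Take an irreducible component of the space of data that contains the example used in the proof of Theorem \ref{thmA}. Its image in $\mathcal{A}_g$ has dimension $2g$ by Proposition \ref{propdim}. It lies in $N_{g-6}$ by Lemma \ref{lemW} and the first assertion of Proposition \ref{propSing}.

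Let $\mathcal{N}$ be a component of $N_{g-6}$ containing this image. It contains a point with the four properties of Theorem \ref{thmA}, so it is contained in none of $\overline{\mathcal{P}}_g$, $\theta_{\rm null}$, and $N_{g-5}$. The locus where $\End(A)\ne\ZZ$ is a countable union of closed subsets of $\mathcal{A}_g$, and none of them contains $\mathcal{N}$. A very general point of $\mathcal{N}$ therefore has endomorphism ring $\ZZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
A.~Andreotti and A.~L. Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 189--238.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves. Vol. I}, Springer, New York, 1985.

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

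\bibitem{Beauville}
A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed., Springer, Berlin, 2004.

\bibitem{Chen}
Y.~Chen, \emph{Generic vanishing subschemes of codimension three}, arXiv:2609.15391.

\bibitem{CvdG}
C.~Ciliberto and G.~van der Geer, \emph{Andreotti--Mayer loci and the Schottky problem}, Doc. Math. \textbf{13} (2008), 453--504.

\bibitem{Debarre88}
O.~Debarre, \emph{Sur les vari\'et\'es ab\'eliennes dont le diviseur th\^eta est singulier en codimension $3$}, Duke Math. J. \textbf{57} (1988), 221--273.

\bibitem{Debarre90}
O.~Debarre, \emph{Vari\'et\'es de Prym et ensembles d'Andreotti et Mayer}, Duke Math. J. \textbf{60} (1990), 599--630.

\bibitem{DCP}
C.~De Concini and P.~Pragacz, \emph{On the class of Brill--Noether loci for Prym varieties}, Math. Ann. \textbf{302} (1995), 687--697.

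\bibitem{Grushevsky}
S.~Grushevsky, \emph{The Schottky problem}, Current developments in algebraic geometry, Math. Sci. Res. Inst. Publ., vol.~59, Cambridge Univ. Press, 2012, pp.~129--164.

\bibitem{GK}
S.~Grushevsky and I.~Krichever, \emph{Integrable discrete Schr\"odinger equations and a characterization of Prym varieties by a pair of quadrisecants}, Duke Math. J. \textbf{152} (2010), 317--371.

\bibitem{HJ}
S.~Huang and Z.~Jiang, \emph{GV-subschemes and hyperelliptic Jacobians}, arXiv:2611.15799.

\bibitem{Kanev}
V.~Kanev, \emph{Hurwitz spaces of triple coverings of elliptic curves and moduli spaces of abelian threefolds}, Ann. Mat. Pura Appl. (4) \textbf{183} (2004), 333--374.

\bibitem{Kempf}
G.~Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. (2) \textbf{98} (1973), 178--185.

\bibitem{Larson}
H.~K. Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. \textbf{224} (2021), 767--790.

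\bibitem{Laszlo}
Y.~Laszlo, \emph{Un th\'eor\`eme de Riemann pour les diviseurs th\^eta sur les espaces de modules de fibr\'es stables sur une courbe}, Duke Math. J. \textbf{64} (1991), 333--347.

\bibitem{MP}
F.~Meng and M.~Popa, \emph{The generic vanishing conjecture and singularities of theta divisors}, arXiv:2611.24361.

\bibitem{Mumford}
D.~Mumford, \emph{Prym varieties. I}, Contributions to analysis, Academic Press, New York, 1974, pp.~325--350.

\bibitem{Teixidor}
M.~Teixidor i Bigas, \emph{Half-canonical series on algebraic curves}, Trans. Amer. Math. Soc. \textbf{302} (1987), 99--115.

\bibitem{Welters85}
G.~E. Welters, \emph{A theorem of Gieseker--Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 671--683.

\bibitem{Welters87}
G.~E. Welters, \emph{Curves of twice the minimal class on principally polarized abelian varieties}, Indag. Math. \textbf{49} (1987), 87--109.

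\end{thebibliography}

\end{document}
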